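\documentstyle[preprint,aps,prb]{revtex}
\begin{document}
\draft
\title{Antiferromagnetic Interlayer Coupling Across Amorphous Metal Spacers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The antiferromagnetic (AF) coupling of sputtered Fe/Si multilayers is
lost when the spacer is amorphous. To find out when crystallinity is
really required, the disorder-averaged coupling across a diffusive metal
has been calculated to leading order in the inverse conductance and to
all orders in the Stoner factor $S$ of the spacer. Coulomb interactions
and spin-dependent interface conductances are included. For highly
conducting magnets and $1\le S\le2$ the coupling is not AF at any
temperature. For larger $S$ an AF coupling appears which does not
oscillate and is not damped on the scale of the mean free path. For a
thick spacer and a real mixing conductance it falls off with thickness
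as $d^{-6}$. It is then AF at zero temperature exactly when
$S>49\zeta(3)^2/30\zeta(5)=2.276$, and at all temperatures exactly when
$S\ge4$. For identical rigid magnets of any thickness the AF coupling
cannot exceed $93\zeta(5)\hbar D/512\pi^2d^4$, where $D$ is the diffusion
constant, and the coefficient is optimal. Long-range AF coupling
therefore does not need a crystalline spacer, but diffusion cannot supply
a coupling as strong as that of crystalline Fe/Si.
\end{abstract}

\section{Introduction}

Exchange coupling across a crystalline metal is understood in terms of
quantum-well states and the Fermi surface of the spacer.\cite{bruno}
Fe/Si multilayers\cite{fullerton} are a useful test of this picture
because their spacers can be crystalline or amorphous. Chaiken, Michel
and Wall found AF coupling only across the crystalline silicide, and
found it to be insensitive to the perfection of the
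layering.\cite{chaiken} They left open whether an amorphous metal can
carry AF coupling. The crystalline spacer has since been shown to be
metallic,\cite{carlisle} and couplings of order 1 mJ/m$^2$ have been
measured across it.\cite{devries}

Later work has answered the question only for thin spacers. Fuchs
{\it et al.} saw ferromagnetic and 90$^\circ$ coupling across amorphous
AuSn.\cite{fuchs} B\"urgler {\it et al.} observed a single AF minimum at
13.6\,\AA\ across amorphous CuZr, and explained it as a strongly damped
Ruderman-Kittel (RKKY) oscillation.\cite{burgler} The averaged RKKY
coupling decays exponentially once the thickness $d$ exceeds the mean
free path $\ell$,\cite{levy} while its fluctuations favor 90$^\circ$
alignment.\cite{zsvw}

The closest earlier work is that of Zyuzin\cite{zyuzin} and of Zyuzin and
Zyuzin,\cite{zz} who showed that electron-electron interactions restore
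an averaged coupling at $d\gg\ell$. They worked to first order in the
triplet interaction, with both spin species conducting equally, and found
only ferromagnetic or 90$^\circ$ alignment for repulsive interactions.
Coulomb contributions to the coupling have also been studied in tunnel
junctions and granular magnets.\cite{udalov}

Here we remove both restrictions of Refs.~\onlinecite{zyuzin} and
\onlinecite{zz}. A spin-polarized interface mixes charge diffusion with
spin diffusion, and the resulting term in the free energy changes sign at
a finite interaction strength. We prove that this cannot happen for
$S\le2$, give the exact condition for it to happen, and find the largest
AF coupling that it can produce. To our knowledge this is the first
mechanism to give an averaged AF coupling at $d\gg\ell$ across a normal
metal with repulsive interactions. The work is entirely theoretical.

\section{Theoretical Methods}

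The spacer is a paramagnetic Fermi liquid with density of states $\nu$
per spin, diffusion constant $D$ and spin-orbit relaxation time $\tau_s$.
Its Stoner factor is $S=1/(1+F_0^\sigma)\ge1$. We assume that $d$ is much
larger than $\ell$, the screening length and the magnetic correlation
length, and that $T$ is small compared with the elastic scattering rate.
We keep the leading (one-loop) order in the inverse of the conductance of
a cube of side $d$, measured in units of $e^2/h$. All exact statements
below refer to this order. We set $\hbar=k_B=1$ except in final formulas.

The magnetizations are rigid, with directions ${\bf m}_L$ and ${\bf m}_R$
at an angle $\theta$. With $\Omega(\theta)$ the averaged free energy per
unit area, the coupling is
\begin{equation}
J=[\Omega(\pi)-\Omega(0)]/2 ,
\end{equation}
so that $J<0$ is AF.

Until Section~\ref{ceiling} the magnets are treated as reservoirs, meaning
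that their resistance is negligible beside that of the interfaces. Each
interface then has conductances $G_\uparrow$, $G_\downarrow$ and a complex
mixing conductance $G_{\uparrow\downarrow}$ per unit area.\cite{brataas}
Dividing by $e^2\nu D$ gives inverse lengths
$g_{\uparrow,\downarrow}=g\pm p$ and $g_r+ig_i$, with $g_\uparrow$,
$g_\downarrow$ and $g_r$ positive. The charge and spin potentials
$\mu=(\mu_0,\vec\mu)$ obey $\partial_n\mu=-\hat g\mu$, where $n$ is the
outward normal and
\begin{equation}
\hat g\mu=\Big(g\mu_0+p\,{\bf m}\cdot\vec\mu,\;\;
(p\mu_0+g\,{\bf m}\cdot\vec\mu)\,{\bf m}+g_r\vec\mu_\perp
+g_i\,{\bf m}\times\vec\mu\Big).
\label{bc}
\end{equation}

The one-loop free energy in the particle-hole channel is the standard ring
sum\cite{aa,catelani}
$\frac T2\sum_m\ln\det[1+f\Pi(\omega_m)]$. Here $\omega_m=2\pi mT$, $f$ is
the Landau plus Coulomb interaction, and $\Pi$ is the averaged irreducible
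density and spin response. Let ${\cal L}$ be the conductance operator,
which equals $-\nu D\nabla^2$ plus $\nu/\tau_s$ on the spin components,
with boundary condition (\ref{bc}). A perturbation $V$ induces a density
$\rho=\nu(\mu-V)$ which obeys $\omega\rho+{\cal L}\mu=0$. Hence
$\Pi^{-1}=\nu^{-1}+\omega{\cal L}^{-1}$ for $\omega>0$. With the static
susceptibility $\chi=(\nu^{-1}+f)^{-1}$,
\[
\det(1+f\Pi)=\det(1+f\nu)\,
\frac{\det({\cal L}+\omega\chi)}{\det({\cal L}+\omega\nu)} .
\]
The first factor and the $m=0$ term do not depend on $\theta$, and
negative frequencies duplicate positive ones. Up to a constant the ring
sum is therefore
\begin{equation}
T\sum_{m\ge1}\left[\ln\det({\cal L}+\omega_m\chi)
-\ln\det({\cal L}+\omega_m\nu)\right].
\label{ring}
\end{equation}
This is the known difference between collective modes and free diffusion
modes.\cite{catelani} The Coulomb interaction keeps the spacer neutral on
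scales beyond the screening length, so $\chi=\nu\,{\rm diag}(0,S,S,S)$.

The Cooper channel is kept to first order in its logarithmically reduced
repulsion $\lambda_c\ge0$. Its contribution\cite{aa} is
$4\pi\lambda_cT^2\sum_m\sum_{\epsilon>0}{\rm Tr}\,C(2\epsilon+|\omega_m|)$,
where $\epsilon$ is a fermion frequency and $C$ is the singlet block of the
Cooperon. Exactly $k$ pairs $(\epsilon,m)$ have
$2\epsilon+|\omega_m|=\omega_k$, so this equals
\begin{equation}
2\lambda_cT\sum_{k\ge1}\omega_k\,{\rm Tr}\,C(\omega_k).
\label{cooper}
\end{equation}
The trace is the derivative of the logarithm of the Cooperon determinant
with respect to the frequency of the singlet component alone. Pairs of
opposite spin have boundary constants $g_r\pm ig_i$. The singlet is thus
tied to the triplet only through the element $ig_i{\bf m}$.

For flat, identical interfaces the determinants can be evaluated in closed
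form. Let $q$ be the in-plane wave vector and put
\[
x=q^2,\quad w=\omega/D,\quad s=1/D\tau_s,\quad y=x+w,\quad x_s=x+s+Sw .
\]
Each component of $\mu$ obeys $\mu''=u\mu$ across the spacer. In the
collective determinant $u=x$ for charge and $u=x_s$ for spin. In the free
determinant $u=y$ and $u=y+s$ respectively. With $\kappa=\sqrt u$, define
\begin{equation}
\gamma(u)=\frac{\kappa}{\sinh\kappa d},\qquad
h_e(u)=\kappa\tanh\frac{\kappa d}2,\qquad
h_o(u)=\kappa\coth\frac{\kappa d}2 .
\end{equation}
Then $h_o-h_e=2\gamma$ and $h_eh_o=u$. The function $\gamma$ decreases with
$u$, while $h_e$ and $h_o$ increase.

Gaussian elimination of the interior of the spacer leaves a
$\theta$-independent factor times a determinant over the boundary values,
\begin{equation}
\det\left(\begin{array}{cc}\hat g_L+\hat h&-\hat\gamma\\
-\hat\gamma&\hat g_R+\hat h\end{array}\right).
\label{boundary}
\end{equation}
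Here $\hat\gamma$ and $\hat h$ are diagonal $4\times4$ matrices with entries
$\gamma$ and $\kappa\coth\kappa d$.

At $\theta=0$ and $\pi$ the charge and longitudinal spin, with arguments
$u$ and $v$, separate from the transverse spin. Write
$\alpha_{e,o}=g+h_{e,o}(u)$ and $\beta_{e,o}=g+h_{e,o}(v)$. For parallel
magnets $p$ couples modes of the same parity about the midplane, and for
antiparallel magnets it couples modes of opposite parity. Thus
\[
\Delta_0=(\alpha_e\beta_e-p^2)(\alpha_o\beta_o-p^2),\qquad
\Delta_\pi=(\alpha_e\beta_o-p^2)(\alpha_o\beta_e-p^2).
\]
Their difference is $p^2(\alpha_o-\alpha_e)(\beta_o-\beta_e)$, so
\begin{equation}
\Phi(u,v)\equiv\ln\frac{\Delta_\pi}{\Delta_0}
=\ln\left[1+\frac{4p^2\gamma(u)\gamma(v)}{\Delta_0}\right].
\label{Phi}
\end{equation}
The transverse block and the singlet Cooperon block have the same form
with $g\to g_r$ and $p^2\to-g_i^2$. Marking this substitution by a prime,
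\begin{equation}
H(u,v)\equiv\ln\frac{\Delta'_0}{\Delta'_\pi}
=\ln\left[1+\frac{4g_i^2\gamma(u)\gamma(v)}{\Delta'_\pi}\right].
\label{H}
\end{equation}
Both $\Phi$ and $H$ are nonnegative and nonincreasing in each argument.
Equations (\ref{ring}) and (\ref{cooper}) now give
\begin{equation}
J=\frac T2\sum_{m\ge1}\int_0^\infty\frac{dx}{4\pi}
\left[\Phi(x,x_s)-\Phi(y,y+s)+W\right],
\label{master}
\end{equation}
\begin{equation}
W=H(y+s,y+s)-H(x_s,x_s)-2\lambda_cw\,(\partial_uH)(y,y+s)\ge0 .
\label{W}
\end{equation}
The sign of $W$ follows from $x_s\ge y+s$. Any AF coupling must therefore
come from the two $\Phi$ terms, which vanish when
$G_\uparrow=G_\downarrow$.

\section{Results}

\subsection{Absence of AF Coupling for Weak Stoner Enhancement}
\label{nogo}

{\it If $1\le S\le2$, then $J\ge0$ at every temperature and spin relaxation
rate in each of two cases:}

{\it (a) The interfaces are flat and identical, with arbitrary
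conductances.}

{\it (b) The interfaces have arbitrary shape and $g_i=0$. The quantities
$D$, $\nu$ and the interface conductances may vary with position, provided
that $p$ has the same sign everywhere.}

The proof rests on a convexity property of $\Phi$. Represent the spacer by
any finite connected resistor network, with conductance Laplacian $L$ and
diagonal matrix $N$ of node densities of states. Let the diagonal matrix $G$
contain the spin-averaged contact conductances. Let $M_L$ and $M_R$ be the
diagonal matrices of their spin-dependent parts at the two magnets. We may
take $M_L,M_R\ge0$, and $M_L+M_R\le\eta G$ for some $\eta<1$.

Put $M_\pm=M_L\pm M_R$ and $R(u)=(L+G+uN)^{-1}$. The longitudinal
determinant is a $\theta$-independent factor times
$\det[1-R(u)M_\pm R(v)M_\pm]$, with the upper sign for parallel magnets.
Since $\|R(u)^{1/2}M_\pm R(v)^{1/2}\|\le\eta$, its logarithm can be
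expanded:
\begin{equation}
\Phi(u,v)=\sum_{n\ge1}\frac1n\left\{{\rm Tr}[R(u)M_+R(v)M_+]^n
-{\rm Tr}[R(u)M_-R(v)M_-]^n\right\}.
\label{loops}
\end{equation}
Products containing $M_R$ an even number of times cancel, and the others
appear with a positive coefficient. Furthermore
\[
R(u)=\int_0^\infty dt\;e^{-ut}\,e^{-tN^{-1}(L+G)}N^{-1},
\]
and the matrix in the integrand has nonnegative entries because the
off-diagonal entries of $L$ are nonpositive. It follows that
\[
\Phi(u,v)=\int e^{-ut-vt'}\,d\sigma(t,t')
\]
for a positive measure $\sigma$. Hence $\Phi$ is jointly convex and
nonincreasing in each argument. It is symmetric by cyclicity of the trace.
These properties survive the continuum limit. In particular they hold for
Eq.~(\ref{Phi}), which is the limit of a chain.

The point $(y,y+s)$ lies on the segment joining $(x,x+s+2w)$ to its mirror
image $(x+s+2w,x)$. For $S\le2$, monotonicity, convexity and symmetry
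therefore give
\begin{equation}
\Phi(x,x_s)\ge\Phi(x,x+s+2w)\ge\Phi(y,y+s).
\label{jensen}
\end{equation}
Together with $W\ge0$ this proves (a).

In case (b) the transverse block is the same at $\theta=0$ and $\pi$, and the
singlet Cooperon does not depend on $\theta$. The free energy difference is
$T\sum_m[\Phi(0,1/\tau_s+S\omega_m)-\Phi(\omega_m,1/\tau_s+\omega_m)]$. Each
term is nonnegative by the same argument, which proves (b).

\subsection{Dependence of Coupling on Stoner Factor and Layer Thickness}
\label{thick}

In this subsection and the next the interfaces are flat and identical,
$p\ne0$, and spin relaxation in the spacer is neglected. At $T=0$ the measure
$T\sum_m\int dx/4\pi$ becomes $(D/8\pi^2)\int dx\,dw$. The Stoner factor can
then be scaled out of Eq.~(\ref{master}). Integrating the Cooper term by
parts gives
\begin{equation}
J=\frac{\hbar D}{16\pi^2}\left[\frac{I_1}{S}-I_2
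+\Big(1-\frac1S+\lambda_c\Big)I_3\right],
\label{zeroT}
\end{equation}
where
\[
I_1=\int_0^\infty\!du\int_u^\infty\!dv\,\Phi(u,v),\quad
I_2=\int_0^\infty\!du\,u\,\Phi(u,u),\quad
I_3=\int_0^\infty\!du\,u\,H(u,u).
\]
Integrating Eq.~(\ref{jensen}) shows that $I_1\ge2I_2$. The bracket in
Eq.~(\ref{zeroT}) is linear in $1/S$ and positive at $S=1$. Thus {\it at any
thickness in the diffusive regime the zero-temperature coupling is AF if and
only if}
\begin{equation}
I_2>(1+\lambda_c)I_3\quad\mbox{\it and}\quad
S>S_c\equiv\frac{I_1-I_3}{I_2-(1+\lambda_c)I_3}.
\label{criterion}
\end{equation}
When $g_i=0$ we have $I_3=0$, so every spin-polarized interface has a finite
threshold.

For thick spacers the full angular dependence can be found. The inverse
$\hat b=\hat g^{-1}$ has the form of Eq.~(\ref{bc}) with $(g,p,g_r,g_i)$
replaced by the lengths $(b,-b_p,b_r,-b_i)$, where
\[
b=\frac{g}{g^2-p^2},\qquad b_p=\frac{p}{g^2-p^2},\qquad
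b_r-ib_i=\frac1{g_r+ig_i}.
\]
Let $b_0=1/\min(g_\uparrow,g_\downarrow,g_r)$. {\it For $d\gg b_0$ and $T=0$,
$\Omega={\rm const}-J_1\cos\theta-J_2\cos^2\theta$ with}
\begin{eqnarray}
J_1&=&K\left[b_p^2\Big(\frac{S_*}{S}-1\Big)
+b_i^2\Big(1-\frac1S+\lambda_c\Big)\right],\label{J1}\\
J_2&=&-\frac K2\,(b-b_r)^2\Big(1-\frac1S\Big),\label{J2}\\
K&=&\frac{15\zeta(5)}{4\pi^2}\,\frac{\hbar D}{d^6},\qquad
S_*=\frac{49\,\zeta(3)^2}{30\,\zeta(5)}=2.276\ldots,\label{Sstar}
\end{eqnarray}
{\it up to terms of order $Kb_0^3/d$.}

To derive these formulas put $\hat a=(\hat g+\hat h)^{-1}$. The
angle-dependent factor of Eq.~(\ref{boundary}) is
$\det(1-\hat a_L\hat\gamma\hat a_R\hat\gamma)$. The symmetric part of
$\hat g+\hat h$ is at least $1/b_0$, so $\|\hat a\|\le b_0$. Since
$\gamma\le1/d$, the logarithm can be expanded in powers of $b_0^2/d^2$.

Let $\gamma_c\ge\gamma_s$ be the charge and spin entries of $\hat\gamma$. Terms
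containing only $\gamma_c$ do not depend on $\theta$. The remaining terms
beyond the first order sum to $O(b_0^4\gamma_c\gamma_s/d^2)$. In the
first-order term we may replace $\hat a$ by $\hat b$, because
$\|\hat a-\hat b\|\le b_0^2(\kappa_s+1/d)$, where $\kappa_s$ is the spin value
of $\kappa$. Both errors are integrable and give the stated remainder. What is
left is
\begin{equation}
-{\rm Tr}\,\hat b_L\hat\gamma\hat b_R\hat\gamma={\rm const}
-2\gamma_c\gamma_sb_p^2\cos\theta+2\gamma_s^2b_i^2\cos\theta
-\gamma_s^2(b-b_r)^2\cos^2\theta .
\label{second}
\end{equation}

Write $\gamma(u)=\varphi(ud^2)/d$, with $\varphi(z)=\sqrt z/\sinh\sqrt z$.
Expansion in exponentials gives
\[
\int_0^\infty\varphi\,dz=2\int_0^\infty\frac{k^2\,dk}{\sinh k}=7\zeta(3),
\qquad
\int_0^\infty z\varphi^2dz=2\int_0^\infty\frac{k^5\,dk}{\sinh^2k}=15\zeta(5).
\]
Measuring $x$ and $w$ in units of $d^{-2}$, we therefore have
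\[
\int dx\,dw\;\varphi(x)\varphi(x+Sw)=\frac{[7\zeta(3)]^2}{2S},\qquad
\int dx\,dw\;\varphi(x+Sw)^2=\frac{15\zeta(5)}S .
\]
In the free determinant all three products of $\gamma$'s give $15\zeta(5)$.
Inserting Eq.~(\ref{second}) in Eq.~(\ref{ring}) yields
Eqs.~(\ref{J1})--(\ref{Sstar}), apart from the term in $\lambda_c$. In the
Cooperon determinant the only angle-dependent term of this order that involves
the singlet is the first $\cos\theta$ term of Eq.~(\ref{second}), with
$b_p^2\to-b_i^2$. Equation (\ref{cooper}) and an integration by parts turn it
into $K\lambda_cb_i^2$, which completes the derivation.

For a real mixing conductance the threshold is $S_*$, whatever the interface
and the diffusion constant. The constant 2 of Section~\ref{nogo} therefore
cannot be raised by more than 14\%.

The antiparallel state is the absolute minimum of the limiting energy when
$-J_1>2|J_2|$. For example, take $g_i=0$ and $g_r=g$, as for a tunnel-like
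contact with polarization $P=p/g$. Then $b-b_r=Pb_p$, and the condition becomes
\begin{equation}
S>\frac{S_*-P^2}{1-P^2},
\end{equation}
or $S>2.52$ at $P=0.4$. When $0<-J_1<2|J_2|$ the magnetizations are canted at
the obtuse angle given by $\cos\theta=-J_1/2J_2$.

\subsection{Dependence of Coupling on Temperature}

Take $g_i=0$ and let $d/b_0\to\infty$ at fixed $Td^2/D$. {\it The coupling is
then AF at all temperatures if and only if $S\ge4$. For $S_*<S<4$ it is AF at
low temperature and ferromagnetic at high temperature.}

By Eq.~(\ref{second}), $J$ is a positive multiple of
\begin{equation}
\sum_{m\ge1}\int_0^\infty dx\left[\varphi(x)\varphi(x+Sw_m)
-\varphi(x+w_m)^2\right],\qquad w_m=\omega_md^2/D .
\label{finiteT}
\end{equation}
Let $\psi=-\ln\varphi$. Then $\psi'(z)=B(\sqrt z)/2\sqrt z$, where the Langevin
function $B(k)=\coth k-1/k$ is strictly increasing. For $w>0$,
\[
\frac{\partial}{\partial w}\left[\psi(x)+\psi(x+4w)-2\psi(x+w)\right]
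=\frac{2B(\sqrt{x+4w})}{\sqrt{x+4w}}-\frac{B(\sqrt{x+w})}{\sqrt{x+w}}>0,
\]
because $\sqrt{x+w}<\sqrt{x+4w}\le2\sqrt{x+w}$. The bracket vanishes at $w=0$,
so $\varphi(x)\varphi(x+4w)<\varphi(x+w)^2$. The integrand of
Eq.~(\ref{finiteT}) is thus negative for all $S\ge4$.

Now let $S<4$ and $w_m\ge1$. The first integral is at least
$\varphi(1)\varphi(1+Sw_m)$, which exceeds a constant times $e^{-\sqrt{Sw_m}}$.
The second is at most a constant times $w_m^{3/2}e^{-2\sqrt{w_m}}$. Once
$Td^2/D$ is large enough, every term of the sum is positive. The sign at low
temperature is given by Eq.~(\ref{J1}).

\subsection{Magnetic Layers of Finite Thickness}
\label{ceiling}

The Fe layers of a real multilayer are not ideal reservoirs. We now allow two
rigid magnetic layers which are mirror images of one another. They may have any
thickness and any depth profile of spin-dependent conductivity, density of
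states, spin relaxation and particle-hole interaction. Transverse spin is still
absorbed at the interface. {\it For all such layers, all $S\ge1$ and all
temperatures,}
\begin{equation}
-J\le\frac{93\,\zeta(5)}{512\,\pi^2}\,\frac{\hbar D}{d^4}
=0.0191\,\frac{\hbar D}{d^4},
\label{bound}
\end{equation}
{\it and the coefficient cannot be reduced.}

Include the magnets in ${\cal L}$, $\nu$ and $\chi$, and eliminate their
interiors from Eq.~(\ref{ring}). The longitudinal block of $\hat g$ is replaced
by a real symmetric $2\times2$ matrix $Y(q,\omega)$, which differs between the
two determinants. In each it is a Schur complement of a nonnegative operator and
so is nonnegative.

Equation (\ref{Phi}) still holds, with the diagonal elements of $Y$ in $\alpha$
and $\beta$ and with $p$ its off-diagonal element. The collective $\Phi$ is
therefore still nonnegative, and $W$ is unchanged. Only the free $\Phi$ can
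contribute to $-J$, and at fixed $Y$ it is largest for $s=0$.

Let $g_1\ge g_2\ge0$ be the eigenvalues of $Y$ in the free determinant, so that
$2|p|\le g_1-g_2\le g_1$. Then
\[
\Delta_0=(g_1+h_e)(g_1+h_o)(g_2+h_e)(g_2+h_o)\ge g_1^2h_eh_o\ge4p^2y ,
\]
and hence
\begin{equation}
\Phi(y,y+s)\le\ln\left[1+\frac{\gamma(y)^2}{y}\right]=2\ln\coth(d\sqrt y).
\label{pointwise}
\end{equation}
The right side decreases with frequency, so its Matsubara sum is bounded by the
corresponding integral. Using $\ln\coth k=2\sum_{n\;{\rm odd}}e^{-2nk}/n$,
\[
-J\le\frac{D}{16\pi^2}\int_0^\infty dy\;2y\ln\coth(d\sqrt y)
=\frac{D}{16\pi^2}\,\frac3{d^4}\sum_{n\;{\rm odd}}\frac1{n^5}.
\]
The last sum is $31\zeta(5)/32$, which gives Eq.~(\ref{bound}).

To see that the coefficient is optimal, return to Eq.~(\ref{zeroT}) with $g_i=0$.
Let $S\to\infty$, and then let $g_\uparrow\to\infty$ and $g_\downarrow\to0$.
Equation (\ref{pointwise}) becomes an equality, and by dominated convergence
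$-J$ tends to the right side of Eq.~(\ref{bound}).

The assumption about transverse spin can also be relaxed. Suppose that each
determinant has its own $g_r+ig_i$, depending on $q$ and $\omega$ and restricted
only by passivity, $g_r\ge0$. Then
$\Delta'_\pi(u,u)\ge(u+g_i^2)^2\ge4g_i^2u$, so $H(u,u)\le2\ln\coth(d\sqrt u)$.
The one additional negative term, $-H(x_s,x_s)$, multiplies the bound by at most
$1+1/S\le2$.

\section{Discussion}

The sign change has a simple origin. By Eq.~(\ref{loops}), a closed diffusion
path which touches both magnets, converting between charge and spin at the
interfaces, favors parallel alignment. Equation (\ref{ring}) adds such paths for
the collective modes and subtracts them for the free modes. Neutrality removes
the frequency damping from the charge segments of a path, while the Stoner
enhancement multiplies the damping of the spin segments by $S$. On average half
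of the time is spent in each kind of segment. The collective paths can therefore
lose to the free ones only when $S/2>1$. The calculation resembles that of the
magnetic Casimir effect,\cite{casimir} with diffusion modes in place of photons.

The models of Refs.~\onlinecite{zyuzin} and \onlinecite{zz} have $p=0$ and so
contain no such term. They do provide a check on the normalization. Put
$p=s=\lambda_c=0$ and $g_r+ig_i=(y+i\epsilon_{\rm exc}/D)^{1/2}$, where
$\epsilon_{\rm exc}$ is the exchange splitting. To lowest order in
$\epsilon_{\rm exc}$, $H=g_i^2e^{-2\kappa d}/\kappa^2$ with $\kappa=\sqrt y$. Its
derivative with respect to $y$ at fixed boundary constants is $-Hd/\kappa$.
Expanding Eq.~(\ref{master}) to first order in $S-1$ then reproduces Eq.~(11) of
Ref.~\onlinecite{zyuzin}, with the constant $F$ of that paper equal to $2(S-1)$.

Equation (\ref{bound}) can be applied to Fe/Si without knowing the interface
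parameters or the Stoner factor. An amorphous metal with a resistivity of
200~$\mu\Omega$\,cm, one state per eV per atom and $8\times10^{22}$ atoms/cm$^3$
has $D\approx0.4$~cm$^2$/s. Even with $D=1$~cm$^2$/s the bound is 0.05~mJ/m$^2$
at 14\,\AA\ and 0.013~mJ/m$^2$ at 20\,\AA. These values lie one to two orders of
magnitude below the coupling across the crystalline silicide. The collapse of the
coupling reported in Ref.~\onlinecite{chaiken} is thus expected even if the
amorphous spacer is metallic.

This comparison has limits. Spacers of 14--20\,\AA\ are only a few mean free paths
thick, so the numbers are estimates. The bound does not cover the exponentially
damped RKKY term, to which the CuZr results are attributed,\cite{burgler} or
magnetostatic coupling. The theory also does not describe spacers which contain
local moments or are close to localization, and it does not address the origin of
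the crystalline coupling.

The new AF coupling should be sought in amorphous alloys just on the paramagnetic
side of a ferromagnetic transition, made from light elements to limit spin
relaxation. For $D=0.4$~cm$^2$/s, $d=20$\,\AA, $b_p=3$\,\AA, $b_i=0$ and $S=5$,
Eq.~(\ref{J1}) gives about $-10^{-3}$~mJ/m$^2$, although finite-thickness
corrections are appreciable here. The temperature scale $\hbar D/k_Bd^2$ is about
80~K. The signatures are a sign that does not oscillate with thickness, an onset
with composition as $S$ passes its threshold, and a reversal on warming when
$S_*<S<4$.

\section{Conclusions}

The interlayer coupling across a diffusive metal has been obtained to all orders
in the Stoner factor for spin-polarized interfaces. Within the one-loop theory,
the empirical rule that AF coupling needs a crystalline spacer holds at $d\gg\ell$
for highly conducting magnets whenever $S\le2$. With a real mixing conductance it
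holds even for arbitrarily rough layers.

The rule fails for more strongly enhanced spacers, under the exact condition
(\ref{criterion}). For thick spacers with a real mixing conductance the threshold
is the universal number 2.276. The AF coupling obeys the optimal bound
(\ref{bound}), which is far below the values measured across crystalline iron
silicide. These predictions have not yet been tested by experiment.

\begin{references}
\bibitem{bruno} P. Bruno, Phys. Rev. B {\bf 52}, 411 (1995).
\bibitem{fullerton} E.E. Fullerton {\it et al.}, J. Magn. Magn. Mater. {\bf 117},
L301 (1992).
\bibitem{chaiken} A. Chaiken, R.P. Michel and M.A. Wall, Phys. Rev. B {\bf 53},
5518 (1996); cond-mat/9508032.
\bibitem{carlisle} J.A. Carlisle {\it et al.}, cond-mat/9512126.
\bibitem{devries} J.J. de Vries {\it et al.}, Phys. Rev. Lett. {\bf 78}, 3023
(1997).
\bibitem{fuchs} P. Fuchs, U. Ramsperger, A. Vaterlaus and M. Landolt, Phys. Rev. B
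{\bf 55}, 12546 (1997).
\bibitem{burgler} D.E. B\"urgler {\it et al.}, Phys. Rev. Lett. {\bf 80}, 4983
(1998).
\bibitem{levy} P.G. de Gennes, J. Phys. Radium {\bf 23}, 630 (1962); P.M. Levy,
S. Maekawa and P. Bruno, cond-mat/9805226.
\bibitem{zsvw} A.Yu. Zyuzin, B.Z. Spivak, I. Vagner and P. Wyder, Phys. Rev. B
{\bf 62}, 13899 (2000).
\bibitem{zyuzin} A.Yu. Zyuzin, JETP Lett. {\bf 76}, 495 (2002). Equation numbers
refer to cond-mat/0209084.
\bibitem{zz} V.A. Zyuzin and A.Yu. Zyuzin, cond-mat/0504754.
\bibitem{udalov} O.G. Udalov and I.S. Beloborodov, arXiv:1607.00403 and
arXiv:1606.02622.
\bibitem{brataas} A. Brataas, Yu.V. Nazarov and G.E.W. Bauer, Phys. Rev. Lett.
{\bf 84}, 2481 (2000).
\bibitem{aa} B.L. Altshuler and A.G. Aronov, in {\it Electron-Electron
Interactions in Disordered Systems}, edited by A.L. Efros and M. Pollak
(North-Holland, Amsterdam, 1985).
\bibitem{catelani} G. Catelani and I.L. Aleiner, cond-mat/0405333.
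\bibitem{casimir} P. Bruno, Phys. Rev. Lett. {\bf 88}, 240401 (2002).
\end{references}

\end{document}
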